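# Max Cut on expanders in sublinear time: a short proof via a trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Yoshida showed that, on a graph of conductance at least $\phi$, one can distinguish max-cut value $1-\varepsilon$ from $1-\rho$ in time $\tilde O(m^{1/2+O(\varepsilon/(\phi^2\rho))}/(\phi^2\rho))$ whenever $\rho=\Omega(\varepsilon/\phi^2)$. We give a short, self-contained proof. The algorithm estimates the trace of a power of the signed random walk matrix. Its analysis consists of one eigenvector rounding and one second-moment bound. The proof also replaces $m$ by $n$ and removes $1/\rho$ from the exponent. In a separate section, the same estimator gives a single theorem that implies their results for Max E2Lin$(q)$ and Unique Label Cover.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $V=\{1,\dots,n\}$ with $m$ edges and no isolated vertices. In the *adjacency list model*, an algorithm knows $n$ but not $m$. It may ask for the degree $d(v)$ or the $i$-th neighbor of any vertex $v$. Arithmetic operations have unit cost.

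Write $\mathrm{MC}(G)$ for the largest fraction of edges cut by a bipartition. The conductance $\phi_G$ is the minimum of $e(S,V\setminus S)/\sum_{v\in S}d(v)$ over nonempty $S$ with $\sum_{v\in S}d(v)\le m$. Throughout, $\phi,\varepsilon,\rho\in(0,1]$ are given to the algorithm.

### Previous results

The main theorem of Peng and Yoshida [PY, Theorem 1.1] assumes that $\phi_G\ge\phi$ and that $\rho$ is at least a large constant times $\varepsilon/\phi^2$. It distinguishes $\mathrm{MC}(G)>1-\varepsilon$ from $\mathrm{MC}(G)<1-\rho$, with probability at least $2/3$, in time
$$\tilde O\!\left(\frac{m^{1/2+O(\varepsilon/(\phi^2\rho))}}{\phi^2\rho}\right).$$

Later work treats larger classes of graphs in narrower parameter ranges.

- Jha and Kumar [JK] distinguish values $1-\varepsilon$ and $1/2+\varepsilon$ on bounded-degree clusterable graphs, using the spectral clustering oracle of [GKLMS].
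- Fei and Rubinfeld [FR] give a new analysis of the case $\varepsilon=0$ on general graphs.
- Yoshida [Y] treats general graphs and unique games when $\varepsilon\log n\le c\rho^2/(1+\log(1/\rho))^2$, which excludes constant $\varepsilon$.

None of these implies the theorem of [PY]. To my knowledge, the original proof is the only one available.

### What is new

**Theorem 1.** *Suppose $\phi_G\ge\phi$ and $\rho\ge160\,\varepsilon/\phi^2$. There is an algorithm that, with probability at least $2/3$, accepts if $\mathrm{MC}(G)\ge1-\varepsilon$ and rejects if $\mathrm{MC}(G)\le1-\rho$. Its time and query complexity is*
$$O\!\left(\frac{\log n+1/\rho}{\phi^2}\; n^{1/2+64\varepsilon/\phi^2}\right).$$

Since $n\le 2m$ and $\rho\le1$, this contains [PY, Theorem 1.1] at full strength, including unbounded degrees and unknown $m$. The whole proof is in Sections 2 and 3. It assumes only the spectral theorem and elementary inequalities. The table shows what has been removed.

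| Step | Proof in [PY] | Proof here |
|---|---|---|
| A small max cut gives a spectral gap | Bipartiteness ratio, the improved Cheeger inequality [KLLOT], and the higher-order dual Cheeger inequality [L] | Take the signs of one eigenvector |
| A large max cut is detectable | Construction of a large set of good starting vertices | A trace is at least the top eigenvalue |
| Estimation | A Poissonized $\ell_2$ closeness tester | One second-moment bound |
| Choosing a starting vertex | A cited edge-sampling algorithm | One random walk |
| Unknown $m$ | A cited edge-counting algorithm | $m$ cancels from the test |

Section 4, which is not needed for Theorem 1, treats Unique Label Cover. Here each oriented edge $uv$ carries a permutation $\sigma_{uv}=\sigma_{vu}^{-1}$ of $[q]$, which is returned by the neighbor query. A labeling $\psi:V\to[q]$ satisfies $uv$ if $\psi(v)=\sigma_{uv}(\psi(u))$. Let $\mathrm{OPT}$ be the largest fraction of edges that a labeling satisfies.

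**Theorem 2.** *There is an absolute constant $C$ with the following property. If $q\ge2$, $\phi_G\ge\phi$ and $\rho\ge Cq^2\sqrt\varepsilon/\phi$, then one can distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le1-\rho$, with probability at least $2/3$, in time*
$$\mathrm{poly}\!\left(\frac q{\phi\rho}\right)\cdot n^{1/2+O(q^4\varepsilon/(\phi^2\rho))}\log n .$$

This implies the other two algorithmic theorems of [PY], as checked in Section 4.4. For Unique Label Cover it removes their degree bound. It also lets $\varepsilon$ be polynomially small in $q$, where they need it to be doubly exponentially small. Their lower bound for 3-colorability is not treated here.

### Sources of the ideas

Collisions and parities of random walks go back to Goldreich and Ron [GR1, GR2]. The signed lazy walk was used for Max Cut by Kale and Seshadhri [KS] and in [PY]. Our trace is a normalized average of the statistic of [PY] over starting vertices. Degree-weighted collisions appear in [BOP, CKKMP, PY].

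Up to the constant, Lemma 3 is the one-dimensional case of an inequality of Bandeira, Singer and Spielman [BSS, Theorem 2.4]; see also [AKKSTV]. We prove it directly. Section 4 uses Kolla's observation [K] that a good labeling lies near the top eigenspace of the label-extended graph. It also uses the idea, from Kapralov, Kochetkova and Wrzos-Kaminska [KKW], of applying a polynomial with small coefficients to the walk matrix.

## 2. Notation and two textbook facts

Let $\pi(v)=d(v)/2m$. Expectations, variances, inner products and norms of functions on $V$ refer to $\pi$. The symbol $\mathbb E_{uv}$ averages over a uniformly random oriented edge. Each endpoint of such an edge has law $\pi$.

Let $P$ be the transition matrix of the simple random walk, and put
$$W=\frac{I+P}2,\qquad M=\frac{I-P}2,\qquad \lambda=\frac{\phi^2}4 .$$
Both $W$ and $M$ are self-adjoint with spectrum in $[0,1]$, and $W+M=I$. Their quadratic forms are
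$$Q(f):=\langle f,Wf\rangle=\tfrac14\mathbb E_{uv}(f(u)+f(v))^2,\qquad \mathcal E(f):=\langle f,Mf\rangle=\tfrac14\mathbb E_{uv}(f(u)-f(v))^2 .$$

All walks below are lazy, with transition matrix $W$. The *sign* of a walk is $+1$ or $-1$ according as it traverses an even or odd number of edges. For a $t$-step walk from $s$ with endpoint $x$,
$$\mathbb E\big[\mathrm{sign}\cdot\mathbf 1[x=v]\big]=M^t(s,v).$$

**Cheeger's inequality.** For every $f:V\to\mathbb R$,
$$\lambda\operatorname{Var}f\le\mathcal E(f).\tag{1}$$
Here is the standard proof. Shift $f$ so that $0$ is a median, and let $F=f|f|$. For $\tau>0$, each of the sets $S=\{F>\tau\}$ and $S=\{F<-\tau\}$ has $\pi(S)\le1/2$, so $\mathbb E_{uv}|\mathbf 1_S(u)-\mathbf 1_S(v)|\ge2\phi\,\pi(S)$. Integrating over $\tau$ and applying Cauchy–Schwarz,
$$2\phi\|f\|^2\le\mathbb E_{uv}|F(u)-F(v)|\le\mathbb E_{uv}|f(u)-f(v)|\,(|f(u)|+|f(v)|)\le4\sqrt{\mathcal E(f)}\,\|f\| .$$
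This gives (1), since $\operatorname{Var}f\le\|f\|^2$.

**Mixing.** Call a random vertex *near-stationary* if its law lies pointwise between $\pi/2$ and $2\pi$. The endpoint of any walk of length at least
$$t_0:=\lceil\lambda^{-1}\ln(2n^2)\rceil$$
is near-stationary. Indeed, by (1), $W$ has norm at most $1-\lambda$ on functions of mean zero. The function $e_u=\mathbf 1_u/\pi(u)-1$ has mean zero, and $\|e_u\|^2\le1/\pi(u)\le n^2$. So for $t\ge t_0$,
$$\left|\frac{W^t(u,v)}{\pi(v)}-1\right|=|\langle e_u,W^te_v\rangle|\le n^2e^{-\lambda t}\le\frac12 .$$

## 3. Proof of Theorem 1

### The algorithm

Set
$$t=t_0+\lceil60/(\lambda\rho)\rceil,\qquad\delta=e^{-4\varepsilon t},\qquad r=\lceil\sqrt n\,\rceil .$$
One *trial* consists of three steps.

1. Walk $t$ steps from vertex $1$, and call the endpoint $s$.
2. Run $2r$ independent $t$-step walks from $s$, with endpoints $x_1,\dots,x_r,y_1,\dots,y_r$.
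3. Let
$$Y=\frac1{r^2}\sum_{i,j}\frac{\mathbf 1[x_i=y_j]}{\pi(x_i)},\tag{2}$$
and let $X$ be the same expression with each term multiplied by the signs of its two walks.

Let $\bar X$ and $\bar Y$ be the averages over $N=\lceil10^6/\delta^2\rceil$ independent trials. **Accept if and only if $\bar X>\delta\bar Y/10$.**

The unknown factor $2m$ in $1/\pi(x_i)=2m/d(x_i)$ cancels from this comparison, so the algorithm simply uses the weights $1/d(x_i)$.

### Two lemmas

Let $\mu$ be the largest eigenvalue of $M$, and let $\eta=1-\mathrm{MC}(G)$.

**Lemma 3.** $\ \lambda\eta/5\le1-\mu\le\eta$.

*Proof.* A function $\chi:V\to\{\pm1\}$ is a unit vector, and $Q(\chi)$ is the fraction of edges that it leaves uncut. The number $\gamma:=1-\mu$ is the minimum of $Q$ over unit vectors. Hence $\gamma\le\eta$.

Now take a unit vector $f$ with $Q(f)=\gamma$. Write $f=\chi|f|$ with $\chi:V\to\{\pm1\}$, and let $a=\mathbb E|f|$. By (1) and the inequality $\big||x|-|y|\big|\le|x+y|$,
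$$1-a^2=\|f-a\chi\|^2=\operatorname{Var}|f|\le\mathcal E(|f|)/\lambda\le Q(f)/\lambda=\gamma/\lambda .$$
Since $\sqrt Q$ is a seminorm bounded by $\|\cdot\|$,
$$a\sqrt\eta\le\sqrt{Q(a\chi)}\le\sqrt{Q(f)}+\|f-a\chi\|\le2\sqrt{\gamma/\lambda}.$$
Therefore $\eta\le a^2\eta+(1-a^2)\le5\gamma/\lambda$. ∎

**Lemma 4.** *If $x_1,\dots,x_r,y_1,\dots,y_r$ are independent and near-stationary, then the quantity $Y$ in (2) satisfies $1/2\le\mathbb EY\le2$ and $\mathbb EY^2\le8$.*

*Proof.* Let $K_{ij}=\mathbf 1[x_i=y_j]/\pi(x_i)$. Averaging $K_{ij}$ over either of its two variables, with the other fixed, gives a number in $[1/2,2]$. This proves the first claim.

If $(i,j)\ne(i',j')$, then one variable of $K_{i'j'}$ does not occur in $K_{ij}$. Averaging over it first gives $\mathbb EK_{ij}K_{i'j'}\le2\,\mathbb EK_{ij}\le4$. Also $\mathbb EK_{ij}^2\le\sum_v(2\pi(v))^2/\pi(v)^2=4n$. Hence $\mathbb EY^2\le4+4n/r^2\le8$. ∎

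### Analysis

**The mean of $X$.** Let $Z=\operatorname{tr}M^{2t}$. By independence of the walks and self-adjointness of $M$,
$$\mathbb E[X\mid s]=\sum_v\frac{M^t(s,v)^2}{\pi(v)}=\frac{M^{2t}(s,s)}{\pi(s)} .$$
This is nonnegative and $s$ is near-stationary, so $Z/2\le\mathbb EX\le2Z$.

The eigenvalues of $M$ lie in $[0,\mu]$. Also $M^t(v,v)\le W^t(v,v)\le2\pi(v)$, so $\operatorname{tr}M^t\le2$. Thus
$$\mu^{2t}\le Z\le\mu^t\operatorname{tr}M^t\le2\mu^t.\tag{3}$$

**Concentration.** Lemma 4, applied conditionally on $s$, gives $\mathbb EY\in[1/2,2]$ and $\mathbb EX^2\le\mathbb EY^2\le8$. By Chebyshev's inequality, with probability at least $0.84$, both $\bar X$ and $\bar Y$ are within $\delta/100$ of their means. Assume that this happens. Then the threshold $\delta\bar Y/10$ lies between $0.049\,\delta$ and $0.201\,\delta$.

**Completeness.** Suppose $\eta\le\varepsilon$. Since $\varepsilon\le1/160$, Lemma 3 and (3) give $Z\ge(1-\varepsilon)^{2t}\ge\delta$. So $\bar X\ge0.49\,\delta$, and the algorithm accepts.

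**Soundness.** Suppose $\eta\ge\rho$. We have $\lambda\rho\ge40\varepsilon$ and $\lambda\rho t\ge60$, so Lemma 3 and (3) give
$$Z\le2e^{-\lambda\rho t/10}\,e^{-\lambda\rho t/10}\le2\delta e^{-6}<\delta/200 .$$
So $\bar X\le0.02\,\delta$, and the algorithm rejects.

**Running time.** A trial takes time $O(rt)$, because $X$ and $Y$ can be computed by sorting the endpoints and $\log r=O(t)$. We have $t=O((\log n+1/\rho)/\phi^2)$. Since $\varepsilon/(\lambda\rho)\le1/40$,
$$8\varepsilon t\le16(\varepsilon/\lambda)\ln n+O(1).$$
Hence $N=O(e^{8\varepsilon t})=O(n^{64\varepsilon/\phi^2})$, and the total time $O(Nrt)$ is as claimed. This proves Theorem 1. ∎

## 4. Unique Label Cover

We use Lemma 4 to compute $q$ candidate labelings locally, and then check them on random edges. Soundness will be immediate. The work is to show that one candidate is good when $\mathrm{OPT}\ge1-\varepsilon$.

Let $U$ be the transition matrix on $V\times[q]$ of the lazy walk that carries a label, applying $\sigma_{uv}$ when it crosses $uv$. View $f:V\times[q]\to\mathbb R$ as assigning a vector $f(v)\in\mathbb R^q$ to each vertex, and put $\langle f,f'\rangle=\mathbb E_v\,f(v)\cdot f'(v)$. Then $U$ is self-adjoint, and
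$$\mathcal D(f):=\langle f,(I-U)f\rangle=\tfrac14\mathbb E_{uv}\sum_i\big(f(u,i)-f(v,\sigma_{uv}(i))\big)^2 .$$
Let $1=\mu_1\ge\dots\ge\mu_{nq}\ge0$ be the eigenvalues of $U$, with orthonormal eigenvectors $f_1,\dots,f_{nq}$. Set
$$\kappa=\frac{\lambda}{8(q+1)^4}.$$

### 4.1 Inner products can be read at one vertex

**Lemma 5.** *For all unit vectors $f,f'$,*
$$\mathbb E_{s\sim\pi}\big|f(s)\cdot f'(s)-\langle f,f'\rangle\big|\le2\sqrt{(\mathcal D(f)+\mathcal D(f'))/\lambda}.\tag{4}$$
*Consequently $\mu_{q+1}\le1-\kappa$.*

*Proof.* For any $h$, let $\nu(v)=|h(v)|$ be the Euclidean length. Permuting coordinates preserves length, so the triangle inequality gives $\mathcal E(\nu)\le\mathcal D(h)$. Let $s,s'\sim\pi$ be independent. By Jensen's inequality, Cauchy–Schwarz and (1),
$$\mathbb E_s\big|\nu(s)^2-\|h\|^2\big|\le\mathbb E_{s,s'}|\nu(s)-\nu(s')|\,(\nu(s)+\nu(s'))\le\sqrt{2\operatorname{Var}\nu}\cdot2\|h\|\le\|h\|\sqrt{8\mathcal D(h)/\lambda}.$$
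Apply this to $h_\pm=(f\pm f')/2$, for which $f(s)\cdot f'(s)=|h_+(s)|^2-|h_-(s)|^2$. We have $\|h_+\|^2+\|h_-\|^2=1$ and $\mathcal D(h_+)+\mathcal D(h_-)=(\mathcal D(f)+\mathcal D(f'))/2$. Adding the two bounds and using Cauchy–Schwarz gives (4).

For every $s$, the Gram matrix $\Gamma(s)$ of $f_1(s),\dots,f_{q+1}(s)\in\mathbb R^q$ is singular. So $\Gamma(s)-I$ has eigenvalue $-1$, and the absolute values of its entries sum to at least $1$. Averaging over $s$ and applying (4) to each entry gives
$$1\le(q+1)^2\cdot2\sqrt{2(1-\mu_{q+1})/\lambda},$$
which is the second claim. ∎

### 4.2 Recovering a good labeling from one seed

Let $\theta=10^{-6}\rho$. Choose $C$ in Theorem 2 large enough that its hypothesis implies $\varepsilon\le\kappa\theta^2/2$. Set
$$T=\left\lceil\frac{2\ln(2nq)+1/\theta}{\kappa}\right\rceil,\qquad L=\min\{T,\lfloor\theta/\varepsilon\rfloor\},\qquad k=\lceil T/L\rceil .$$
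Then $T\ge2t_0$, $\ 1/(\kappa\theta)\le L\le\theta/\varepsilon$, and $T\le kL\le2T$. We use the majority polynomial
$$g(x)=\Pr[\mathrm{Bin}(2k,x^L)\ge k]=\sum_{j=k}^{2k}\binom{2k}{j}x^{Lj}(1-x^L)^{2k-j}.$$
It has at most $k+1$ monomials, all of degree between $T$ and $4T$. The absolute values of its coefficients sum to at most $\sum_j\binom{2k}j2^{2k-j}\le9^k$.

For $x\in[0,1]$, Markov's inequality, applied to the successes and to the failures, gives $g(x)\le2x^L$ and $1-g(x)\le2(1-x^L)$. Since $0\le g(x)\le1$ and $x^L(1-x)\le1/(eL)$, it follows that
$$g(x)^2(1-x)\le1/L,\qquad(1-g(x))^2\le2L(1-x).\tag{5}$$
A union bound gives $g(x)\le\binom{2k}{k}x^{Lk}\le(4x^L)^k$. Since $\kappa L\ge10^6$ and $e^{-1/\theta}\le\theta$,
$$g(x)\le e^{-\kappa Lk/2}\le e^{-\kappa T/2}\le\frac{\sqrt\theta}{2nq}\qquad\text{for }0\le x\le1-\kappa.\tag{6}$$

For a seed $(s,i)\in V\times[q]$, define
$$h_{s,i}(v,j)=\frac{g(U)\big((s,i),(v,j)\big)}{\pi(v)}=\sum_ag(\mu_a)f_a(s,i)f_a(v,j).$$

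**Lemma 6.** *Suppose $\psi$ violates at most an $\varepsilon$ fraction of the edges, and let $\chi(v,j)=\mathbf 1[j=\psi(v)]$. Then $\mathbb E_{s\sim\pi}\|h_{s,\psi(s)}-\chi\|\le3\sqrt\theta$.*

*Proof.* We have $\|\chi\|=1$ and $\mathcal D(\chi)\le\varepsilon/2$. By (5),
$$\|g(U)\chi-\chi\|^2\le2L\,\mathcal D(\chi)\le\theta .$$
Since $f_a(s,\psi(s))=f_a(s)\cdot\chi(s)$, the triangle inequality gives
$$\mathbb E_s\|h_{s,\psi(s)}-g(U)\chi\|\le\sum_ag(\mu_a)\,\mathbb E_s\big|f_a(s)\cdot\chi(s)-\langle f_a,\chi\rangle\big| .$$
By (4), (5) and $\varepsilon\le1/L\le\kappa\theta$, each term with $a\le q$ is at most
$$2g(\mu_a)\sqrt{(1-\mu_a+\varepsilon)/\lambda}\le2\sqrt{2/(\lambda L)}\le\sqrt\theta/(q+1)^2 .$$
For $a>q$, the expectation is at most $2$ by Cauchy–Schwarz, and $\mu_a\le1-\kappa$ by Lemma 5. By (6), each such term is at most $\sqrt\theta/(nq)$. So the whole sum is at most $2\sqrt\theta$. ∎

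### 4.3 Proof of Theorem 2

**Estimating $h_{s,i}(v,j)$.** For a monomial $x^\ell$ of $g$, run $r$ walks of length $\lfloor\ell/2\rfloor$ from $(s,i)$ and $r$ walks of length $\lceil\ell/2\rceil$ from $(v,j)$. Form the sum (2), keeping only the pairs whose final labels also agree. By self-adjointness, its mean is $U^\ell((s,i),(v,j))/\pi(v)$. Both lengths are at least $t_0$, so its second moment is at most $8$ by Lemma 4.

Combining these sums with the coefficients of $g$ gives an unbiased estimator of $h_{s,i}(v,j)$. By the triangle inequality in $L^2$, its second moment is at most $8\cdot81^k$. Let $\tilde h_{s,i}(v,j)$ be the average of $R=\lceil8\cdot81^kq/\theta\rceil$ independent copies. Its mean squared error is at most $\theta/q$. Hence, for every fixed seed,
$$\mathbb E\|\tilde h_{s,i}-h_{s,i}\|^2\le\theta.\tag{7}$$

**The algorithm.**

1. Draw a near-stationary vertex $s$ by a walk of length $t_0$.
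2. For each $i\in[q]$, define $\psi_i(v)=\arg\max_j\tilde h_{s,i}(v,j)$. The common factor $2m$ does not affect the maximizer. Compute these labels only when needed, and store them.
3. Sample $\Theta(\rho^{-1}\log q)$ independent edges, each by drawing a near-stationary vertex and a uniformly random neighbor.
4. Accept if and only if some $\psi_i$ violates at most a $\rho/4$ fraction of the sample.

For the analysis, imagine that all the labels are drawn before step 3. Each oriented edge is sampled with probability within a factor $2$ of uniform.

**Soundness.** If $\mathrm{OPT}\le1-\rho$, then every $\psi_i$ violates a sampled edge with probability at least $\rho/2$. By a Chernoff bound and a union bound over $i$, the algorithm rejects with probability at least $0.9$.

**Completeness.** Let $\psi$ and $\chi$ be as in Lemma 6, and put $i=\psi(s)$. Since $s$ is near-stationary, Lemma 6 and (7) give $\mathbb E\|\tilde h_{s,i}-\chi\|\le7\sqrt\theta$. So, with probability at least $0.9$, we have $\|\tilde h_{s,i}-\chi\|^2\le4900\,\theta$.

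If $\psi_i(v)\ne\psi(v)$, then $|\tilde h_{s,i}(v)-\chi(v)|^2\ge1/2$. On the event above, such vertices therefore have $\pi$-measure at most $9800\,\theta$. Thus $\psi_i$ violates at most an $\varepsilon+19600\,\theta\le\rho/50$ fraction of the edges. It violates a sampled edge with probability at most $\rho/25$. By a Chernoff bound, the algorithm accepts with overall probability at least $0.8$.

**Running time.** We compute $O(q^2\rho^{-1}\log q)$ values of $\tilde h$, each using $O(kRrT)$ walk steps. Since $\varepsilon\le\kappa\theta^2/2$,
$$k\le1+\frac{2T\varepsilon}\theta=O\!\left(\log q+\frac{\varepsilon}{\kappa\theta}\log n\right).$$
Hence $kR\le\mathrm{poly}(q/\rho)\,n^{O(q^4\varepsilon/(\phi^2\rho))}$. Also $rT\le\mathrm{poly}(q/(\phi\rho))\sqrt n\log n$. This proves Theorem 2. ∎

### 4.4 Deducing the other two algorithmic theorems of [PY]

As in [PY], an $\Omega(\cdot)$ in a hypothesis refers to a sufficiently large constant.

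*Max E2Lin$(q)$* is the case in which every $\sigma_{uv}$ is a cyclic shift. Theorem 1.4 of [PY] assumes $\rho=\Omega(q^3\sqrt\varepsilon/\phi)$ and gives time
$$\tilde O\big(\mathrm{poly}(q/(\phi\rho))\,(mq)^{1/2+O(q^6\varepsilon/(\phi^2\rho^2))}\big).$$
This follows at once from Theorem 2, since $n\le mq$.

*Unique Label Cover.* Theorem 1.6 of [PY] assumes, among other things, that degrees are at most a constant $d$ and that $\rho=\Omega_d(q^{86q}\varepsilon^{4^{1-q}}/\phi^4)$. It gives error probability $1/n$ in time
$$\tilde O_d\big(2^{q^{O(1)}\phi^{1/q}\varepsilon^{-1/2}}\,n^{1/2+q^{O(q)}\varepsilon^{4^{1.5-q}}\phi^{-2}}\big).$$
For $q\ge2$, that hypothesis implies $1\ge\rho\ge Cq^2\varepsilon^{1/4}/\phi$, so Theorem 2 applies. The same inequality gives
$$\varepsilon/\rho\le\varepsilon^{3/4}\le\varepsilon^{4^{1.5-q}}\qquad\text{and}\qquad q/(\phi\rho)\le\varepsilon^{-1/4}\le\phi^{1/q}\varepsilon^{-1/2}.$$
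So both our exponent and our prefactor are within their bound. A majority vote over $O(\log n)$ runs reduces the error probability to $1/n$.
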